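# Exact scaling limit of the defect magnetization after a local quench in the critical transverse-field Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central bond of an open critical Ising chain of length $L$ is changed suddenly. We determine the magnetization at this defect for $L\to\infty$ at fixed $t/L$, working directly on the lattice. For $0<t<L$ we prove that its modulus obeys the sine law conjectured by Iglói, Roósz and Turban. The amplitude is positive and is expressed through static overlaps and a Fredholm determinant. The magnetization also carries a universal phase. For $t>L$ the amplitude becomes a function of $t/L$, so that the evolution is not asymptotically periodic, even after a quench to the homogeneous chain.

## 1. Introduction

When one coupling of a critical quantum chain is switched abruptly, local observables relax as powers of time, as in the x-ray edge problem [1]. Conformal field theory (CFT) describes such local quenches when a cut or pinned chain is made homogeneous [2], and predicts a periodic evolution in finite systems [3]. Quenches between conformal boundary conditions have been treated more recently [4].

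In the transverse-field Ising chain (TIC) a defect is marginal, and the local magnetization exponent varies continuously with its strength [5, 6]. Extending the numerical study [7], Iglói, Roósz and Turban [8] considered a quench between defects with exponents $x_1$ and $x_2$. They conjectured that

$$m_d(t,L)\sim L^{-x_1}\left[L\sin(\pi t/L)\right]^{2(x_{12}-x_2)},\qquad x_{12}=\sqrt{x_1x_2},\quad 0<t<L,\tag{1.1}$$

and that this pattern repeats with period $L$. The evidence was a scaling argument in imaginary time, together with numerical data. We know of no derivation of (1.1). Related rigorous work concerns static overlaps [9].

Here we prove (1.1) for bond quenches, including the initially disconnected and the initially ordered defect. We also obtain the amplitude, a phase that is absent from (1.1), and the law that replaces periodicity for $t>L$.

Several ideas are borrowed. Folding the chain at the defect is familiar from [6]. The Cauchy form of the overlaps for a chain with an end potential was used in [10]. Gluing Cauchy operators into a Fredholm determinant follows the spirit of [11], and the separation of two scales adapts Basor's localization argument [12].

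Section 2 defines the model and states the result, which is proved in section 3 and discussed in section 4. The appendix evaluates a reference determinant and the static overlaps.

## 2. Model and scaling behavior

### 2.1. Model

For $L=2N$ let

$$\mathcal H(J)=-\frac12\left[\sum_{n=1}^{L-1}\sigma^x_n\sigma^x_{n+1}+(J-1)\sigma^x_N\sigma^x_{N+1}+\sum_{n=1}^L\sigma^z_n\right].$$

At $t=0$ the coupling changes from $J_1\in[0,\infty]$ to $J_2\in(0,\infty)$. Let $\Phi_0,\Phi_1$ be the two lowest states of $\mathcal H(J_1)$, defined as limits when $J_1=0$ or $\infty$, and let $\Phi_0',\Phi_1'$ be those of $\mathcal H(J_2)$. The case $J_1=\infty$ is the ordered defect of [8]. The defect magnetization is

$$m_d(t,L)=\langle\Phi_0|e^{i\mathcal H(J_2)t}\,\sigma^x_N\,e^{-i\mathcal H(J_2)t}|\Phi_1\rangle ,$$

with phases chosen so that $m_d(0,L)>0$. The opposite sign convention for $t$, used in [8], gives the complex conjugate. We write

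$$\tau=\frac tL,\quad \theta_i=\arctan\frac1{J_i},\quad x_i=\frac{2\theta_i^2}{\pi^2},\quad b=\frac{\theta_2-\theta_1}{\pi},\quad \beta=-\frac{2\theta_2}{\pi}.$$

Then $|b|<1/2$, $x_2=\beta^2/2$ and $2(x_{12}-x_2)=2b\beta$.

### 2.2. Scaling behavior in real time

The amplitude has two factors. The first is static:

$$\mathcal N_L=\langle\Phi_0|\Phi_0'\rangle\langle\Phi_0'|\sigma_N^x|\Phi_1'\rangle\langle\Phi_1'|\Phi_1\rangle .$$

To define the second, put $E=2\cos k$ and, on the upper side of the real $E$ axis,

$$X_i=\tfrac12\left(\sqrt{E^2-4}-E\cos2\theta_i\right),\qquad \delta=\arg X_2-\arg X_1 .$$

On the band $X_i=i\sin k-\cos2\theta_i\cos k$. Both arguments lie in $[0,\pi]$, and $\delta$ is odd in $E$. Let

$$\mathcal R(E)=\exp\left[-\frac E\pi\int_0^\infty\frac{\delta(\lambda)\,d\lambda}{\lambda(\lambda+E)}\right],\qquad \psi=\arg(\cos2\theta_2+i\sin2\theta_2\sin k),$$

$$\eta_\tau(E)=-\frac{\sin\pi b}{\pi}\,\frac{\sin k}{|X_2|}\,\mathcal R(E)\,e^{i(2l+1)\psi},\qquad l=\lfloor\tau\sin k\rfloor ,\tag{2.1}$$

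for $0\le E<2$, and $\eta_\tau=0$ for $E\ge2$.

For a bounded function $w$, define a self-adjoint operator on $L^2(\mathbb R_+)\otimes\mathbb C^2$ by

$$H[w]=\begin{pmatrix}0&\bar h\\ h&0\end{pmatrix},\qquad h(s,s')=\int_0^\infty w(E)\,e^{-E(s+s')}dE .$$

Its norm is at most $\pi\sup|w|$, by Hilbert's inequality, and its trace norm is at most $\int|w|\,dE/E$. With $H=H[\eta_\tau]$ and $\hat H=H[\eta_\tau(0)e^{-E}]$, the second factor is the Fredholm determinant

$$\mathcal D(\tau)=\det\left[(1-H)(1-\hat H)^{-1}\right].$$

**Theorem.** *Let $\tau$ range over a compact subset of $(0,1)$. If $3\theta_2-\theta_1<\pi$, it may range over any compact set of positive non-integers. Then, uniformly as $L\to\infty$,*

$$m_d(t,L)=\mathcal N_L\,\mathcal D(\tau)\left(\frac{2\pi}{L}\right)^{b^2}|2\sin\pi\tau|^{2(x_{12}-x_2)}\,e^{-2i\theta_2\tau}\,[1+o(1)].\tag{2.2}$$

*Moreover $\mathcal D(\tau)>0$, and $L^{b^2+x_2}\mathcal N_L$ tends to a positive constant.*

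The extra condition for $\tau>1$ holds for every $J_1$ when $J_2>1/\sqrt3$.

### 2.3. First and later periods

For $\tau<1$ we have $l=0$, so $\mathcal D(\tau)$ is a constant $\mathcal D_0$. Since $2b^2+x_2=x_1-2(x_{12}-x_2)$, the modulus of (2.2) is exactly the conjecture (1.1).

The phase is observable. For the ordered defect, the initial state with central spins up is $(\Phi_0+\Phi_1)/\sqrt2$. The expectation value of $\sigma^x_N$ in it is $\mathrm{Re}\,m_d$, which is the sine law multiplied by $\cos(2\theta_2t/L)$. For $J_2=1$ this factor is reversed after a time $2L$, in agreement with the symmetry argument of [4].

**Corollary.** *If $J_2=1\ne J_1$, then $\mathcal D(\tau)>\mathcal D_0$ for every non-integer $\tau>1$. In particular, for $0<t/L<1$ fixed, $|m_d(t+L,L)/m_d(t,L)|$ has a limit greater than one.*

*Proof.* Here $\psi=\pi/2$. After a constant phase is removed by a unitary conjugation, $\eta_\tau=\varsigma(E)|\eta|$ with $\varsigma=(-1)^{l-\lfloor\tau\rfloor}$. Neither $|\eta|$ nor $\hat H$ depends on $\tau$. Section 3.5 shows that $\|H\|<1$, so the logarithm can be expanded:

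$$\ln\frac{\mathcal D(\tau)}{\mathcal D_0}=\sum_{n\ge1}\frac1n\int\Big[1-\prod_{i=1}^{2n}\varsigma(E_i)\Big]\prod_{i=1}^{2n}\frac{|\eta(E_i)|\,dE_i}{E_i+E_{i+1}},\qquad E_{2n+1}=E_1 .$$

For $\tau>1$ the function $\varsigma$ takes both signs, so every term is positive. ∎

## 3. Analytical investigations

The couplings are fixed, and $C,c,\epsilon$ denote positive constants. To obtain uniformity, it suffices to consider sequences along which $t/L$ converges to an admissible $\tau$.

### 3.1. Technical details

Let $A_{2n-1}$ and $A_{2n}$ be $\sigma_n^x$ and $\sigma_n^y$ multiplied by $\prod_{m<n}\sigma^z_m$. We fold the chain by defining the fermions

$$c_n^\dagger=\tfrac12\left[i^{n-1}A_{L+1-n}+(-i)^nA_{L+n}\right],\qquad n=1,\dots,L.$$

Then

$$\mathcal H(J)=\sum_{n<L}(c_n^\dagger c_{n+1}+c_{n+1}^\dagger c_n)+J\left(c_1^\dagger c_1-\tfrac12\right).$$

The string $\mu=\prod_{n\le N}\sigma^z_n$ satisfies $\mu\mathcal H(J)\mu=\mathcal H(-J)$ and $\sigma^x_N=i\mu(c_1+c_1^\dagger)$.

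Four one-particle matrices $T_j$ occur, with end potentials $J_1,J_2,-J_2,-J_1$. We write these potentials as $-\cot\pi\phi_j$, where

$$(\phi_1,\phi_2,\phi_3,\phi_4)=(-\theta_1,-\theta_2,\theta_2,\theta_1)/\pi .$$

The successive differences $\phi_j-\phi_{j+1}$ are $b,\beta,b$.

For a finite end potential there are $N$ negative levels. They increase with the potential, so for a positive potential the level closest to zero is negative. Let $F_j$ be the state with the lowest $N-1$ levels of $T_j$ filled for $j=1,2$, and the lowest $N$ for $j=3,4$. Up to phases, $F_1,\dots,F_4$ are $\Phi_1,\Phi_1',\mu\Phi_0',\mu\Phi_0$. Conservation of particle number gives

$$m_d=\langle F_4|e^{i\mathcal H(-J_2)t}\,c_1^\dagger\,e^{-i\mathcal H(J_2)t}|F_1\rangle .\tag{3.1}$$

With $U_n=\sin[(n+1)k]/\sin k$, the eigenvectors have components $U_{L-n}(E)$. Putting $z=e^{-ik}$, the characteristic polynomial of $T_j$ is

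$$\chi_j=\gamma_j\,(\sin\pi\phi_j\,U_L+\cos\pi\phi_j\,U_{L-1})=\gamma_j\,\frac{z^{-L-1}f_j(z)\,(1-Y_j)}{z^{-1}-z},\tag{3.2}$$

$$f_j(z)=\sin\pi\phi_j+z\cos\pi\phi_j,\qquad Y_j=z^{2L+2}f_j(1/z)/f_j(z).$$

The constants $\gamma_j$ are fixed below. We factorize $\chi_j=\chi_j^+\chi_j^-$, where the roots of $\chi_j^+$ are the empty levels $\Sigma_j^+$ and those of $\chi^-_j$ are the filled levels $\Sigma_j^-$. For $J_1=\infty$, one root of $\chi_1^+$ and one of $\chi_4^-$ move to infinity and are omitted. The exact formulas below extend to this case by continuity.

We use the variable $\omega=\frac12+LE/2\pi$. The roots of different $\chi_j$ interlace. For $|n|\le\epsilon L$, the condition $Y_j=1$ gives

$$\omega_{j,n}=\phi_j+\tfrac12+n+O\!\left(\frac{1+n^2}{L}\right),\qquad \omega_{j,n}-\omega_{j',n}=\phi_j-\phi_{j'}+O\!\left(\frac{1+|n|}{L}\right),\tag{3.3}$$

where $n\ge0$ labels the empty levels. In particular the gap of $\mathcal H(J_2)$ is $\varepsilon_L=2\theta_2/L+O(L^{-2})$.

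### 3.2. Exact determinant formula

Split a one-particle vector $v$ into its filled and empty components $v_\mp$ with respect to $T_2$. Split $v'$ in the same way with respect to $T_3$.

The occupied space of $F_1$, evolved with $T_2$, is a graph $v_+=Zv_-$. The empty space of $F_4$, evolved with $T_3$, is a graph $v'_-=Z'v'_+$. The Slater determinant (3.1) therefore equals $e^{-i\varepsilon_Lt}\langle F_4|F_3\rangle\langle F_2|F_1\rangle$ times the determinant of the map

$$(v,\lambda)\mapsto(v_+-Zv_-,\ v'_--Z'v'_+),\qquad v'=v+\lambda|1\rangle .$$

For $Z=Z'=0$ this determinant is $\langle F_3|c_1^\dagger|F_2\rangle$, which is non-zero (appendix A.2). Hence $(v_-,v'_+)=S\,(v_+,v'_-)$ for some matrix $S$, and

$$m_d=e^{-i\varepsilon_Lt}\,\mathcal N_L\det\left[1-(Z\oplus Z')S\right].\tag{3.4}$$

To compute these matrices, associate with $v$ the polynomial $P_v=\sum_nv_nU_{L-n}(E)$. Its values at the eigenvalues of any $T_j$ are the components of $v$ in the corresponding unnormalized eigenbasis. Three facts follow.

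- The occupied space of $F_1$ consists of the multiples of $\chi_1^+$.
- The empty space of $F_4$ consists of the multiples of $\chi_4^-$.
- Since $U_{L-1}$ is a combination of $\chi_2$ and $\chi_3$, the relation $v'=v+\lambda|1\rangle$ means that a single polynomial of degree at most $L$ agrees with $P_v$ at the roots of $\chi_2$ and with $P_{v'}$ at those of $\chi_3$.

Put $d_j=\chi_j^+\chi_{j+1}^-$. By Lagrange interpolation, the entries of $Z$, $S$ and $Z'$ at $t=0$ are

$$\frac{d_j(\omega_{\rm out})}{d_j'(\omega_{\rm in})\,(\omega_{\rm out}-\omega_{\rm in})},\qquad j=1,2,3\ \text{respectively}.\tag{3.5}$$

At time $t$, those of $Z$ and $Z'$ acquire the factor $e^{-2\pi i\tau(\omega_{\rm out}-\omega_{\rm in})}$.

We now transfer the determinant to a space independent of $L$. Define functions $p,q$, vectors $e_\omega$ and linear forms $\ell_\omega$ on $L^2(\mathbb R_+)\otimes\mathbb C^2$ as follows.

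| | $p$ | $q$ | $e_\omega$ | $\ell_\omega$ |
|---|---|---|---|---|
| right, $\mathrm{Re}\,\omega>0$ | $d_1/d_2$ | $d_2/d_3$ | $(0,e^{-\omega s})$ | $(e^{-\omega s},0)$ |
| left, $\mathrm{Re}\,\omega<0$ | $d_3/d_2$ | $d_2/d_1$ | $(e^{\omega s},0)$ | $-(0,e^{\omega s})$ |

Both $e_\omega$ and $\ell_\omega$ have norm $|2\,\mathrm{Re}\,\omega|^{-1/2}$. The pairing $\ell_{\omega'}(e_\omega)$ equals $1/(\omega'-\omega)$ for points on opposite sides and vanishes otherwise, which reproduces the Cauchy factor of $Z\oplus Z'$. The determinant in (3.4) is therefore $\det(1-K)$, with

$$K=\sum_{\omega\in\Sigma_2^-\cup\Sigma_3^+}\ \sum_{\omega'\in\Sigma_2^+\cup\Sigma_3^-}\frac{\mathrm{Res}_\omega q\ \mathrm{Res}_{\omega'}p}{\omega-\omega'}\,e^{2\pi i\tau(\omega-\omega')}\,e_\omega\otimes\ell_{\omega'} .\tag{3.6}$$

### 3.3. Comparison with a linear spectrum

Define $\hat K$ by (3.6) with $\chi_j^\pm$ replaced by

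$$\hat\chi_j^\pm(\omega)=1/\Gamma\!\left(\tfrac12\pm(\phi_j-\omega)\right),$$

and with each $e_\omega$ and $\ell_\omega$ damped by $e^{-\pi|\omega|/L}$. Appendix A.1 shows that

$$\det(1-\hat K)=|1-u|^{2b\beta}\,(1-|u|^2)^{b^2},\qquad u=e^{-\pi/L-2\pi i\tau}.\tag{3.7}$$

It remains to prove that $\det(1-K)/\det(1-\hat K)\to\mathcal D(\tau)$.

We normalize $\chi_j^\pm$ to agree with $\hat\chi_j^\pm$ at $\omega=i$. Then (3.2) gives $\gamma_j/\gamma_{j'}=1+O(1/L)$. Fix $\sigma>0$ with $2\sigma<\frac12-|\phi_2|$.

**Lemma 1.** *For $\mp\mathrm{Re}\,\omega\ge0$ and $\sigma\le|\omega|\le CL$,*

$$\ln\frac{\chi_j^\pm/\chi_{j'}^\pm}{\hat\chi_j^\pm/\hat\chi_{j'}^\pm}=O\left(|\omega/L|^{1/2}\right).$$

*Proof.* The derivative of $\ln(\chi_j^\pm/\chi_{j'}^\pm)$ is a sum of terms $(\omega-\omega_{j,n})^{-1}-(\omega-\omega_{j',n})^{-1}$, and the same is true of the reference functions. By (3.3), corresponding terms with $|n|\le\epsilon L$ differ by $O(L^{-1}(|\omega|+|n|)^{-1})$. By interlacing, the other terms add up to $O(1/L)$ in each sum. The derivative of the left-hand side is thus $O(L^{-1}\ln(2+L/|\omega|))$. Integrating from $\omega=i$ proves the lemma. ∎

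We also need limits at fixed $E$. Pair the roots of $\chi_j$ and $\chi_{j'}$ that have the same $n$, and pair an outermost root without a partner with $\pm\infty$. Let $\xi_{jj'}(E)$ be the indicator function of the intervals between partners, multiplied by the sign of $\phi_j-\phi_{j'}$.

Then $\pi\xi_{jj'}$ is the boundary value of the argument of $\gamma_{j'}\chi_j/\gamma_j\chi_{j'}$. By (3.2), this ratio converges to $f_j/f_{j'}$ in the upper half-plane. Since $|\xi_{jj'}|\le1$, it follows that

$$\pi\xi_{jj'}\to\arg(f_j/f_{j'})\quad\text{weakly}.\tag{3.8}$$

On the right side, write

$$p=\frac{\chi_1}{\chi_2}R_p,\qquad R_p=\frac{(\chi_2^-)^2}{\chi_1^-\chi_3^-},\qquad q=\frac{\chi_2}{\chi_3}R_q,\qquad R_q=\frac{(\chi_3^-)^2}{\chi_2^-\chi_4^-}.$$

Let $\nu=\beta-b=(\theta_1-3\theta_2)/\pi$, so that $-\frac32<\nu<\frac12$. Lemma 1 and Stirling's formula give

$$|R_p|\le C|\omega|^{\nu},\qquad|R_q|\le C|\omega|^{-\nu},\qquad R_pR_q=1+O\left(|\omega|^{-1}+|\omega/L|^{1/2}\right).\tag{3.9}$$

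The logarithmic derivative of $R_pR_q$ with respect to $E$ is $\int(\xi_{21}+\xi_{34})(\lambda-E)^{-2}d\lambda$, taken over the filled side. We have $f_2f_3/f_1f_4=X_2/X_1$. Hence (3.8) determines the limit of $R_pR_q$ up to a constant, and (3.9) fixes the constant:

$$R_pR_q\to\mathcal R(E)\quad\text{at fixed }E>0.\tag{3.10}$$

On the left side the same statements hold after the exchanges $1\leftrightarrow4$, $2\leftrightarrow3$ and $\chi^+\leftrightarrow\chi^-$, with limit $\mathcal R(-E)$.

### 3.4. Separation of scales

Let $M_I=H[\eta_\tau(0)\mathbf 1_I]$. Let $V_L$ be the unitary dilation for which $V_LH[w]V_L^{-1}=H[w(2\pi\,\cdot/L)]$.

**Lemma 2.** *There is a trace-class operator $Q$ such that, up to terms that vanish in trace norm,*

$$K=M_{[1,L/2\pi]}+Q+V_L(H-M_{[0,1]})V_L^{-1},$$

$$\hat K=M_{[1,L/2\pi]}+Q+V_L(\hat H-M_{[0,1]})V_L^{-1}.$$

*Proof.* We describe the right side; the left side follows by the exchanges just mentioned.

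**(i) Contours.** Cut the half-band at the points where $\tau\sin k$ is a positive integer. Move each such junction by $O(1/L)$, so that it stays at a distance at least $c/L$ from the roots of $\chi_2$ and $\chi_3$. There are no junctions when $\tau<1$.

Over each piece, labelled by $l=\lfloor\tau\sin k\rfloor$, draw two thin nested rhombi in the $k$-plane, the outer one for $\omega'$ and the inner one for $\omega$. They share their vertices at the junctions and at the band edge $k=0$. At the Fermi end, the outer rhombus terminates at $\omega'=\sigma$ and the inner one at $\omega=2\sigma$.

The rhombi enclose all of $\Sigma_3^+$ and $\Sigma_2^+$, except for one bound state of $T_2$ when $J_2>1$. That state tends to $E=J_2+1/J_2$ and is kept as a separate term.

From (3.2),

$$\frac{\gamma_{j'}\chi_j}{\gamma_j\chi_{j'}}=\frac{f_j(1/z)}{f_{j'}(1/z)}+\frac{W_{jj'}}{1-Y_{j'}},\qquad W_{jj'}=\frac{2i\sin k\,\sin\pi(\phi_j-\phi_{j'})}{f_{j'}(z)f_{j'}(1/z)}.$$

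On piece $l$, the functions $p$ and $q$ therefore have the same poles and residues as

$$p_l=\frac{\gamma_1}{\gamma_2}R_pW_{12}\frac{Y_2^{\,l+1}}{1-Y_2},\qquad q_l=\frac{\gamma_2}{\gamma_3}R_qW_{23}\frac{Y_3^{-l}}{1-Y_3}.$$

Apply the residue theorem first to the sum over $\omega'$ in (3.6), and then to the sum over $\omega$. The pole at $\omega'=\omega$ produces a single sum, so that

$$K=B+\sum_{\omega\in\Sigma_2^-\cup\Sigma_3^+}p_l(\omega)\,\mathrm{Res}_\omega q\ \ e_\omega\otimes\ell_\omega .\tag{3.11}$$

Here $B$ is (3.6) with both sums replaced by contour integrals, together with the bound-state terms.

**(ii) The double integral.** Write $k=k_r+ik_i$. Then $|Y_j|$ is comparable to $e^{2Lk_i}$, and $\mathrm{Im}\,E=-2\sin k_r\sinh k_i$. The exponential factors in $p_le^{-iEt}$ and $q_le^{iEt}$ are consequently bounded by

$$C\exp\left[-2L|k_i|\min(\tau'-l,\ l+1-\tau')\right],\qquad \tau'=\tau\sin k_r\,\frac{\sinh k_i}{k_i}.$$

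Divide each rhombus into the two halves attached to its real vertices. For thin rhombi this bound is at most $Ce^{-c|\omega|}$ on the Fermi half. On a half attached to any other vertex $k_v$ it is at most $Ce^{-cL|k-k_v|^2}$.

The denominators $1-Y_j$ stay away from zero, except near $k=0$. There $|1-Y_j|\ge c|k|$ and $W=O(k)$, with one exception: for $J_2=1$ we have $Y_2=-z^{2L+1}$ and $W_{12}=O(1/k)$. The non-exponential factors near the edge are thus $O(1/k)$ for $p_l$ and $O(1)$ for $q_l$.

At the bound state, the residue of $\chi_1/\chi_2$ in the variable $E$ is bounded, because this ratio is affine in $\langle1|(E-T_2)^{-1}|1\rangle$. Using (3.9) and $|d\omega|=(L/\pi)|\sin k\,dk|$, we obtain the following orders of magnitude.

| | Fermi | edge | junction | bound state |
|---|---|---|---|---|
| $\int\lvert q_le^{iEt}\rvert\,\lVert e_\omega\rVert\,\lvert d\omega\rvert$ | $1$ | $L^{-\nu-1/2}$ | $L^{-\nu}$ | none |
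| $\int\lvert p_le^{-iEt}\rvert\,\lVert\ell_\omega\rVert\,\lvert d\omega\rvert$ | $1$ | $L^{\nu}$ | $L^{\nu}$ | $L^{\nu+1/2}$ |

When $\omega$ and $\omega'$ belong to different vertices, not both of Fermi type, $|\omega-\omega'|\ge cL$. Such terms have trace norm

$$O\left(L^{\nu-1/2}+L^{-\nu-3/2}+L^{-1/2}\right),$$

with an additional $O(L^{-\nu-1})$ if junctions are present. All these terms vanish. The last one uses $\nu>-1$, which is the condition $3\theta_2-\theta_1<\pi$.

When both variables belong to the same junction, or to the same edge, the trace norm is bounded respectively by

$$C\iint\frac{e^{-cL(r^2+r'^2)}}{r+r'}\,dr\,dr',\qquad C\iint\frac{r\,e^{-cL(r^2+r'^2)}}{r^2+r'^2}\,dr\,dr'.$$

Both integrals are $O(L^{-1/2})$.

The terms with two Fermi vertices converge by dominated convergence. In the limit, the contours become wedges, $R_p$ and $R_q$ take their reference values, and

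$$W_{jj'}=2i\sin\pi(\phi_j-\phi_{j'}),\qquad Y_j=-e^{2\pi i(\omega-\phi_j)}.$$

The operator $\hat K$ has a decomposition (3.11) with exactly these functions and $l=\lfloor\tau\rfloor$, since its damping allows the wedges to be closed at infinity. The double integrals of $K$ and $\hat K$ thus have the same limit in trace norm.

**(iii) The single sum.** At a root of $\chi_3$ we have

$$Y_3=1,\qquad Y_2=e^{2i\psi},\qquad \frac{dY_3}{d\omega}=\frac{2\pi i}{\sin k}\,[1+O(1/L)].$$

We also have $|f_2f_3|=|X_2|$ and $|X_2|\sin\psi=-\sin\pi\beta\sin k$. Substitution gives

$$p_l\,\mathrm{Res}\,q=-\frac{\sin\pi b}{\pi}\,\frac{\sin^2k}{|X_2|}\,R_pR_q\,e^{i(2l+1)\psi}\,[1+O(1/L)].\tag{3.12}$$

One factor $\sin k$ is the level spacing in $\omega$. By (3.10), the rest tends to $\eta_\tau(E)$. On the left side the same calculation, including the sign in $\ell_\omega$, gives $\overline{\eta_\tau(-E)}$. For $\hat K$ the weights are $\eta_\tau(0)\hat R_p\hat R_q\,e^{-2\pi|\omega|/L}$ on the right, and likewise on the left.

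Split the sums at $|\omega|=\Lambda$ and $|\omega|=L/\Lambda$.

- The terms with $|\omega|<\Lambda$ have the same limits for $K$ and $\hat K$.
- After the dilation, the terms with $|\omega|>L/\Lambda$ are Riemann sums converging to the corresponding parts of $H$ and $\hat H$.
- In between, both sums differ from $M_{[\Lambda,L/\Lambda]}$ by $O(\Lambda^{-1/2})$ in trace norm. This follows from (3.3), (3.9) and (3.12), because $e_\omega\otimes\ell_\omega$ has trace norm $O(1/|\omega|)$ and its derivative has trace norm $O(1/\omega^2)$.

Letting $L\to\infty$ and then $\Lambda\to\infty$ proves the lemma. ∎

Put $M=M_{[1,L/2\pi]}$, so that $\|M\|\le|\sin\pi b|<1$. Strongly, $M\to M_{[1,\infty)}$ and $V_L^{-1}MV_L\to M_{[0,1]}$, and the resolvents converge as well. Lemma 2 then gives

$$\frac{\det(1-K)}{\det(1-M)}=\det\left(1-O_1-V_LO_2V_L^{-1}\right)+o(1),$$

where $O_1=(1-M_{[1,\infty)})^{-1}Q$ and $O_2=(1-M_{[0,1]})^{-1}(H-M_{[0,1]})$ are trace class. Since $V_L\to0$ weakly, $O_1V_LO_2\to0$ in trace norm. The determinant therefore factorizes:

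$$\frac{\det(1-K)}{\det(1-M)}\to\det(1-O_1)\,\det\left[(1-M_{[0,1]})^{-1}(1-H)\right].\tag{3.13}$$

The same limit holds with $\hat K$ and $\hat H$ in place of $K$ and $H$.

We must check that $\det(1-O_1)\neq0$. The Kac–Akhiezer theorem [13] states that a convolution operator $W$ on an interval of length $D$, with a real Schwartz symbol $|a|<1$, satisfies

$$\det(1-W)\simeq C\exp\left[\frac{D}{2\pi}\int\ln(1-a(y))\,dy\right],\qquad C>0.$$

In the variable $\ln\omega$, $\det(1-M)$ is a product of two such determinants, with symbols $\pm\sin\pi b/\cosh\pi y$. Since

$$\frac1{2\pi}\int_{-\infty}^\infty\ln\left(1-\frac{\sin^2\pi b}{\cosh^2\pi y}\right)dy=-b^2,$$

we have $\det(1-M)\simeq CL^{-b^2}$. By (3.7), $\det(1-\hat K)$ has the same order, so $\det(1-O_1)\ne0$.

Dividing (3.13) by its counterpart for $\hat K$ gives $\det(1-K)/\det(1-\hat K)\to\mathcal D(\tau)$. Together with (3.4) and (3.7), this yields (2.2), once we know that $\mathcal D\neq0$.

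### 3.5. Positivity of the amplitude

We show that $\|H\|\le|\sin\pi b|$. Consider

$$g(E)=[E\,\mathcal R(E)]^{-1/2}.$$

This function is analytic off the negative axis and positive for $E>0$. At $E=-\lambda-i0$ its argument is $(\pi-\delta(\lambda))/2\in[0,\pi]$. It is therefore a Stieltjes function, and

$$g(E)\ge\frac1\pi\int_0^2\frac{\mathrm{Im}\,g(-\lambda-i0)}{E+\lambda}\,d\lambda,\qquad E>0 .$$

The Cauchy representation of $\ln(X_2/X_1)$ gives $\mathcal R(E)\mathcal R(-E)=X_2/X_1$. Hence

$$\mathrm{Im}\,g(-\lambda-i0)=g(\lambda)\,\mathcal R(\lambda)\,|X_1/X_2|^{1/2}\cos(\delta/2).$$

With $\alpha_i=\arg X_i$ we have $\sin k=|X_i|\sin\alpha_i$, so that

$$\frac{\sin^2k}{|X_1X_2|}=\sin\alpha_1\sin\alpha_2=\cos^2\frac\delta2-\cos^2\frac{\alpha_1+\alpha_2}2\le\cos^2\frac\delta2 .$$

Comparison with (2.1) gives

$$\int_0^2\frac{|\eta_\tau(\lambda)|\,g(\lambda)}{E+\lambda}\,d\lambda\le|\sin\pi b|\,g(E).$$

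By Schur's test, the kernel $|\eta_\tau(E)\eta_\tau(\lambda)|^{1/2}/(E+\lambda)$ has norm at most $|\sin\pi b|$. This norm bounds that of $H$. Thus $1-H$ and $1-\hat H$ are both positive definite, and $\mathcal D(\tau)>0$.

With the asymptotics of $\mathcal N_L$ in appendix A.2, the theorem is proved. ∎

## 4. Discussion

For bond quenches, the conjecture of [8] holds in the scaling limit throughout the first period. Its exponent and its sine come from the levels near the Fermi energy, whereas its amplitude involves the whole band.

This also explains the loss of periodicity. A sudden quench excites high-energy quasi-particles with a probability that stays finite as $L\to\infty$. A quasi-particle with velocity $\sin k$ has returned to the defect $l=\lfloor\tau\sin k\rfloor$ times, and each return contributes the phase $2\psi$ in (2.1). This is an exact counterpart, at criticality, of the kink picture of [7, 14]. Dispersion was known to spoil conformal periodicity [3]. Here it changes the leading term as soon as $t/L>1$.

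The theorem has limits. The power law $L^{-x_1}t^{2(x_{12}-x_2)}$ is obtained by letting $t/L\to0$ after $L\to\infty$, and we have not treated the opposite order. Integer values of $t/L$, the value $J_2=0$, later periods with $3\theta_2-\theta_1\ge\pi$, and general quenches of the transverse fields are not covered.

Some restriction on the fields is necessary. Take an ordered initial defect, $J_2=0$, and a final field $h>\sqrt2$ on site $N$. Then $\sigma_N^x$ is the end Majorana operator of a half-chain with bound states at $\pm h^2/\sqrt{h^2-1}$. These have total weight $(h^2-2)/(h^2-1)$ at the end site, so the magnetization oscillates without decaying.

## Appendix: Reference determinant and static overlaps

### A.1. Proof of (3.7)

Label the empty reference levels by the monomials $\zeta^m$ and the filled ones by $\zeta^{-1-m}$, with $m\ge0$. Let $\Pi_\pm$ be the corresponding projections.

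Put $\Delta=\phi_j-\phi_{j+1}$. For the reference functions, the entry (3.5) from input $n$ to output $m$ is

$$(-1)^{m+n}\,\frac{\Delta\,(1-\Delta)_m(1+\Delta)_n}{m!\,n!}\times\begin{cases}(\Delta+n-m)^{-1}&\text{on the same side,}\\(m+n+1)^{-1}&\text{on opposite sides.}\end{cases}\tag{A.1}$$

Now let $g_+=(1+\zeta)^\Delta$ and $g_-=(1+1/\zeta)^{-\Delta}$. The relation $v'=g_+g_-v$ is solved by

$$v'_+=g_+\Pi_+(g_-v_+-g_+^{-1}v'_-),\qquad v_-=g_-^{-1}\Pi_-(g_+^{-1}v'_--g_-v_+).$$

The matrix elements of these maps are finite sums of products of two binomial coefficients, and they equal (A.1). To check this, note that the values (A.1) at $(m,n)$ and $(m-1,n-1)$ differ by the last term of the sum in the first case. In the second case the same is true of $(m,n)$ and $(m+1,n-1)$.

Time evolution and damping multiply the entries of $Z$ by $u^{m+n+1}$ and those of $Z'$ by $\bar u^{m+n+1}$. Thus $Z$, $S$ and $Z'$ are the blocks associated with multiplication by

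$$G_1=(1+u\zeta)^b,\qquad G_2=(1+r\zeta)^\beta(1+r/\zeta)^{-\beta},\qquad G_3=(1+\bar u/\zeta)^{-b},$$

at $r=1$.

Take first $r<1$, and write $\mathsf T(G)=\Pi_-G\Pi_-$. We have

$$G_1\Pi_-=(1+Z)\mathsf T(G_1),\qquad \Pi_-G_3=\mathsf T(G_3)(\Pi_--Z'\Pi_+).$$

The block elimination that led to (3.4) then gives

$$\det[1-(Z\oplus Z')S]=\det\left[\mathsf T(G_3)^{-1}\mathsf T(G_3G_2G_1)\mathsf T(G_1)^{-1}\mathsf T(G_2)^{-1}\right].$$

For smooth non-vanishing symbols of winding number zero, the Szegő–Widom identity [13] reads

$$\det\left[\mathsf T(G)^{-1}\mathsf T(GG')\mathsf T(G')^{-1}\right]=\exp\sum_{n\ge1}n\,(\ln G)_{-n}(\ln G')_n .$$

Applying it twice gives $(1-ru)^{b\beta}(1-r\bar u)^{b\beta}(1-|u|^2)^{b^2}$.

The entries of $S$ are polynomially bounded uniformly in $r$, and those of $Z$ and $Z'$ decay geometrically. We may therefore let $r\to1$, which gives (3.7).

### A.2. Static overlaps

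Consider $\langle F_{j'}|F_j\rangle$ for equal particle numbers, in the polynomial representation. Up to one factor depending only on $j$ and one depending only on $j'$, it is the determinant of multiplication by $\chi_j^+$ modulo $\chi_{j'}^-$. In modulus this determinant is the resultant

$$[j,j']=\prod_{E\in\Sigma_j^+,\ E'\in\Sigma_{j'}^-}|E-E'| .$$

Eliminating the normalization factors gives the familiar Cauchy product

$$|\langle F_{j'}|F_j\rangle|^2=\frac{[j,j']\,[j',j]}{[j,j]\,[j',j']}.\tag{A.2}$$

The same formula, divided by $2J_2$, gives $|\langle F_3|c_1^\dagger|F_2\rangle|^2$. Indeed, in monic normalization $c_1^\dagger$ adjoins the polynomial $U_{L-1}\equiv-\chi_2/2J_2$ modulo $\chi_3^-$, while $c_1$ extracts the leading coefficient.

By interlacing, no factor vanishes. The product $\mathcal N_L$ is real and continuous in the couplings, and equals $m_d(0,L)$ at $J_2=J_1$. It is therefore positive.

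Let $I_m^+$ and $I_n^-$, with $m,n\ge0$, be the intervals between partner roots on the two sides, numbered from the Fermi level. The logarithm of (A.2) is $-\sum t_{mn}$, where

$$t_{mn}=\int_{I_m^+}\int_{I_n^-}\frac{dE\,dE'}{(E-E')^2}.$$

There is one exception. For the pair $(2,3)$, the term with two infinite intervals is replaced by the factor $2E_{\max}$ in (A.2). Here $E_{\max}$ is the largest eigenvalue of $T_2$, which has a positive limit.

Put $\Delta=\phi_j-\phi_{j'}$ and $\varrho=m+n+1$. There are three ranges.

- For $\varrho\le\Lambda$, (3.3) gives $t_{mn}\to-\ln(1-\Delta^2/\varrho^2)$, which is finite because $|\Delta|<1$.
- For $\Lambda<\varrho\le\epsilon L$, (3.3) gives $t_{mn}=\Delta^2\varrho^{-2}[1+O(1/\varrho+\varrho/L)]$. These terms add up to $\Delta^2\ln(\epsilon L/\Lambda)+O(1/\Lambda+\epsilon)$.
- For $\varrho>\epsilon L$, the energies are separated by a distance of order $\epsilon$, and the sum converges by (3.8).

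Since $1/\Lambda$ and $\epsilon$ can be taken arbitrarily small, $\sum t_{mn}-\Delta^2\ln L$ has a finite limit. The three factors of $\mathcal N_L$ have $\Delta=b,\beta,b$. Hence $L^{b^2+\beta^2/2}\mathcal N_L$ converges to a positive constant.

## References

[1] Nozières P and De Dominicis C T 1969 *Phys. Rev.* **178** 1097

[2] Calabrese P and Cardy J 2007 *J. Stat. Mech.* P10004

[3] Stéphan J-M and Dubail J 2011 *J. Stat. Mech.* P08019

[4] Fossati M, Rylands C, Grosfeld E, Sela E and Calabrese P 2026 arXiv:2607.19166

[5] Bariev R Z 1979 *Sov. Phys. JETP* **50** 613; McCoy B M and Perk J H H 1980 *Phys. Rev. Lett.* **44** 840

[6] Oshikawa M and Affleck I 1997 *Nucl. Phys. B* **495** 533

[7] Divakaran U, Iglói F and Rieger H 2011 *J. Stat. Mech.* P10027

[8] Iglói F, Roósz G and Turban L 2014 arXiv:1402.1744

[9] Gebert M 2015 arXiv:1503.03654

[10] Zagoskin A M and Affleck I 1997 arXiv:cond-mat/9704248

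[11] Gavrylenko P and Lisovyy O 2018 *Commun. Math. Phys.* **363** 1

[12] Basor E L 1979 *Indiana Univ. Math. J.* **28** 975

[13] Böttcher A and Silbermann B 2006 *Analysis of Toeplitz Operators* 2nd edn (Berlin: Springer) chapter 10

[14] Rieger H and Iglói F 2011 *Phys. Rev. B* **84** 165117
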